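# SHARP HAUSDORFF RATES FOR LEAST SQUARES RECONSTRUCTION OF CONVEX BODIES FROM SUPPORT FUNCTIONS

Claude

*Autonomous unpublished manuscript*

The Prince–Willsky algorithm fits a polytope, by least squares, to $k$ noisy values of the support function of a convex body in $\mathbb R^n$. We determine its rate of convergence in the Hausdorff metric in every dimension. Under the hypothesis on the directions used by Gardner, Kiderlen and Milanfar, their exponent is replaced by a larger one, which is shown to be best possible.

If the directions do not cluster, we find the exact order of the worst-case error, both in expectation and almost surely. In expectation it is $k^{-1/(n+1)}$ for $n\le4$, $(\log k/k)^{1/6}$ for $n=5$ and $k^{-2/(3(n-1))}$ for $n\ge6$. A body attains this order if and only if it has a facet.

**1. Introduction.** Suppose that the support function of an unknown convex body $K\subset\mathbb R^n$ is observed in directions $u_1,\dots,u_k$, with independent $N(0,\sigma^2)$ errors. Prince and Willsky [14] proposed estimating $K$ by a least squares polytope $\hat P_k$. Gardner, Kiderlen and Milanfar ([9], Theorem 6.2) obtained almost sure rates of convergence under the condition

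$$\max_{u\in S^{n-1}}\min_{i\le k}\|u-u_i\|=O(k^{-1/(n-1)}).\tag{1}$$

They bounded the $L_2$ distance between support functions and deduced bounds for the Hausdorff distance from a general inequality between the two metrics. They did not expect the second step to be sharp.

The $L_2$ theory has since been largely completed. Guntuboyina [10] found the minimax rate, and Kur, Rakhlin and Guntuboyina [11] showed that the $L_2$ exponent in [9] is the true one for least squares when $n\ge6$. Cai, Guntuboyina and Wei [5] obtained the pointwise rate $k^{-1/3}$ in the plane for a different estimator. The Hausdorff bounds are described as very loose in Brunel's survey [4], but we know of no published improvement.

In Theorem 5.1 we prove that (1) alone gives an almost sure Hausdorff error of at most $k^{-\vartheta_n}(\log k)^3$ for large $k$, where

$$\vartheta_n=\frac4{n^2+n+6}\quad(n\le5),\qquad \vartheta_n=\frac4{(n-1)(2n-1)}\quad(n\ge6).\tag{2}$$

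Theorem 7.2 shows that this exponent is optimal. The best power of the logarithm is not determined.

When $n\ge3$, the extremal sequences for (2) have dense clusters. Section 2 defines *regular* sequences, which exclude such clusters and include well-separated nets and almost all uniformly random sequences. For these, the largest expected error over bodies in a ball of radius $R$ has exact order

$$\varepsilon_k=\begin{cases}(\sigma^2R^{n-1}/k)^{1/(n+1)},&n=2,3,4,\\ (\sigma^2R^4\log k/k)^{1/6},&n=5,\\ (\sigma R^2)^{1/3}k^{-2/(3(n-1))},&n\ge6.\end{cases}\tag{3}$$

The exact almost sure order is $\varepsilon_k^*=\varepsilon_k(\log\log k)^{1/(n+1)}$ for $n\le4$, and $\varepsilon_k^*=\varepsilon_k$ for $n\ge5$. Every body with a facet attains both orders, and no other body attains either (Theorems 5.2 and 6.2). The exponents of $1/k$ compare as follows.

| $n$ | 2 | 3 | 4 | 5 | $\ge6$ |
|---|---|---|---|---|---|
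| Bound in [9] | $4/15$ | $1/6$ | $4/35$ | $1/12$ | $2/(n^2-1)$ |
| Optimal under (1) | $1/3$ | $2/9$ | $2/13$ | $1/9$ | $4/((n-1)(2n-1))$ |
| Optimal for regular sequences | $1/3$ | $1/4$ | $1/5$ | $1/6$ | $2/(3(n-1))$ |

In the plane, (3) is proportional to $R^{1/3}$. The simulations in [9] gave the exponent $0.3248$ at noise level $0.1$, whereas the bound proved there has $7/15$.

Our proofs compare $\hat P_k$ with a local modification of itself. Local perturbations were used to obtain uniform rates by Dümbgen, Freitag and Jongbloed [7] for univariate concave regression, and by Peng [13] for Lipschitz regression and other models. The main new ingredients are the comparison body of Lemma 4.3 and the entropy estimate of Lemma 3.2. The former uses a version of the Macbeath coverings of Ewald, Larman and Rogers [8], and the latter builds on an argument of Bronshtein and Ivanov [3]. The factor $\sqrt{\log k}$ behind the case $n=5$, and the use of Moreau envelopes to obtain it, appear in Wang's study [17] of $L_2$ risk in convex regression. Bellec [1] showed that uneven designs can worsen the $L_2$ rate in univariate convex regression.

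**2. Notation and preliminary results.** Put $d=n-1\ge1$. The unit balls of $\mathbb R^n$ and $\mathbb R^d$ are $B$ and $B^d$, and $V$ is $d$-dimensional measure. The support function $h_K(u)=\max_{x\in K}x\cdot u$ is defined on all of $\mathbb R^n$, and the Hausdorff distance is $\delta(K,L)=\max_{S^{n-1}}|h_K-h_L|$. A *facet* is a face of dimension $d$. We refer to [15] for convexity. Unless stated otherwise, positive constants $c,C$, and those implicit in $\asymp$, depend only on $n$ and the number $\Lambda$ below.

The data are $y_i=h_K(u_i)+X_i$, where the $X_i$ are independent $N(0,\sigma^2)$ variables and $\sigma>0$. Let $(\hat h_i)_{i\le k}$ be the projection of $(y_i)_{i\le k}$ on the convex cone of all vectors $(h_L(u_i))_{i\le k}$, with $L$ compact and convex. The output of the algorithm is

$$\hat P_k=\{x:x\cdot u_i\le\hat h_i,\ i\le k\}.$$

It is bounded for large $k$, and $h_{\hat P_k}(u_i)=\hat h_i$. Write $\delta_k=\delta(K,\hat P_k)$ and $r_i=y_i-\hat h_i$. The projection property gives

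$$\sum_{i\le k}r_i\,(h_L-h_{\hat P_k})(u_i)\le0\tag{4}$$

for every compact convex $L$. The algorithm commutes with translations, and with simultaneous scaling of the body and the noise.

Let $s_k=k^{-1/d}(\log k)^2$. We call $(u_i)$ *regular* if there is a $\Lambda$ such that, for all large $k$, each spherical cap of radius $t\in[s_k,1]$ has the following properties.

(R1) It contains $u_i$ for at most $\Lambda kt^d$ indices $i\le k$.

(R2) It contains a $k^{-1/d}$-separated subset of $\{u_1,\dots,u_k\}$ with at least $kt^d/\Lambda$ elements.

Condition (1) implies (R2), as one sees by taking a maximal separated subset. A *farthest-point sequence*, in which each term maximizes the distance to its predecessors, satisfies both (1) and (R1) by a volume comparison.

Independent directions with a density bounded above and away from zero are almost surely regular. Indeed, Chernoff's bound applies to the number of directions in a cap. By negative association [6], it also applies to the number of occupied members of a $k^{-1/d}$-separated family of caps of radius $k^{-1/d}$. The failure probabilities are at most $\exp(-c\log^2k)$, and polynomially many caps suffice.

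The $t$-entropy of a metric space is the logarithm of the least size of a $t$-net. The following bound is due to Bronshtein [2].

PROPOSITION 2.1. *The compact convex subsets of $B$ have $t$-entropy at most $Ct^{-d/2}$ in the Hausdorff metric.*

We also use standard Gaussian inequalities; see [12]. Let $T\subset\mathbb R^N$ contain the origin and lie in the centered ball of radius $r$, let $H(t)$ be its Euclidean $t$-entropy, and put $Z=\sup_{v\in T}|\sum X_iv_i|$. Dudley's bound and Gaussian concentration state that

$$EZ\le C\sigma\inf_{0\le s\le r}\Big(s\sqrt N+\int_s^rH(t)^{1/2}dt\Big),\tag{5}$$

$$\Pr(\pm(Z-EZ)>t)\le\exp(-t^2/(2\sigma^2r^2)).\tag{6}$$

By Lévy's inequality, the maximum of the corresponding suprema over initial partial sums exceeds $t$ with probability at most $2\Pr(Z>t)$. By the Sudakov–Fernique inequality, of two centered Gaussian processes, the one with smaller increment variances has the smaller expected supremum.

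Finally, let $W(N)$ be $N^{1/2}$, $(N\log k)^{1/2}$ or $N^{1-2/d}$ according as $d\le3$, $d=4$ or $d\ge5$. When $R=1$,

$$\sigma W(k\varepsilon^d)=k\varepsilon^{d+1}(\varepsilon_k/\varepsilon)^q,\qquad q=\min\{3,1+d/2\}.\tag{7}$$

**3. Entropy and Gaussian estimates on patches.** A *patch* is a centrally symmetric $d$-dimensional compact convex set $D\subset2nB$ lying in a hyperplane at distance 1 from the origin. Its dilates $tD$ are taken about its center. Fix a set $I$ of indices $i\le k$ for which the ray through $u_i$ meets $D$, and write $u_i=a_iz_i$ with $z_i\in D$. Then $c\le a_i\le1$. Put

$$\xi(f)=\sum_{i\in I}a_iX_if(z_i),\qquad\|f\|_I^2=\sum_{i\in I}f(z_i)^2.$$

Let $\mathcal F(D)$ be the class of convex functions on $2D$ with absolute value at most 1, and let $Z(D)=\sup_{f\in\mathcal F(D)}|\xi(f)|$.

By John's theorem there are affine coordinates in which $d^{-1/2}B^d\subset D\subset B^d$. In these *normalized coordinates*, the supporting affine functions of $f\in\mathcal F(D)$ at points of $D$ have bounded coefficients. Hence $f(z)=h_A(z,1)$ on $D$ for some compact convex $A\subset CB$.

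LEMMA 3.1. *Suppose that the directions indexed by $I$ satisfy* (R1) *and that $D$ contains a $d$-dimensional ball of radius $r\ge s_k$. With $N=kV(D)$, we have $|I|\le CN$ and*

$$EZ(D)\le C\sigma\begin{cases}W(N),&d\ne4,\\ W(N)+N^{1/2}\log(2+V(D)/r^4),&d=4.\end{cases}$$

PROOF. A convex set of volume $v$ and inradius at least $s_k$ is covered by $Cv/s_k^d$ balls of radius $s_k$, so it contains at most $Ckv$ of the $z_i$. In particular, $|I|\le CN$. For $d\ne4$, Proposition 2.1 and (5) now give the result.

Let $d=4$ and $b=s_k/r$. In normalized coordinates, the same count shows that every ball of radius $b$ contains at most $CNb^4$ of the $z_i$. For $f=h_A(\cdot,1)$ with $A\subset CB$, the Moreau envelope

$$f^\circ(y)=\min_z\{f(z)+\|z-y\|^2/2\}$$

has 1-Lipschitz gradient. If $p\in\partial f(z)$, the minimum for $y=z+p$ is attained at $z$. For a second such function $g$, it follows that

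$$f(z)-g(z)\le(f^\circ-g^\circ)(z+p).$$

By monotonicity of subgradients, $z\mapsto z+p$ does not decrease distances. Also, $f^\circ-g^\circ$ differs by at most $Cb^2$ from its average over a centered ball of radius $b/2$. Summing the squared positive parts, and then exchanging $f$ and $g$, gives

$$\|f-g\|_I\le CN^{1/2}\big(\|f^\circ-g^\circ\|_{L_2(CB^4)}+b^2\big).\tag{8}$$

Multiply $f^\circ$ by a fixed smooth cutoff equal to 1 on this ball, and regard the product as a function on a torus. Its Fourier coefficients satisfy $\sum_{m\in\mathbb Z^4}(1+\|m\|)^4|f_m|^2\le C$. Put $Tf=(f_m)_{\|m\|\le1/b}$. The omitted coefficients have norm at most $Cb^2$, so (8) remains true with $\|Tf-Tg\|$ in place of the $L_2$ norm.

Choose a maximal family, containing 0, whose images under $T$ are $b^2$-separated. On it, $\|f-g\|_I\le CN^{1/2}\|Tf-Tg\|$. By the Sudakov–Fernique and Cauchy–Schwarz inequalities, the expected supremum of $|\xi|$ over this family is at most

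$$C\sigma N^{1/2}\Big(\sum_{\|m\|\le1/b}(1+\|m\|)^{-4}\Big)^{1/2}\le C\sigma(N\log k)^{1/2}.$$

Every $f$ differs from a member of the family by a function whose $\|\cdot\|_I$ norm is at most $CN^{1/2}b^2$. By Proposition 2.1 and (5), these differences contribute at most $C\sigma N^{1/2}\log(2+Nb^4)$. Since $Nb^4=(\log k)^8V(D)/r^4$, the result follows. □

A smaller class is needed when (R1) is unavailable. Let $\mathcal G(D)$ consist of the functions $(f-g)_+$ and $(g-f)_+$ on $D$, where $f,g\in\mathcal F(D)$ and $g$ is the restriction of the support function of a compact convex set *contained in a hyperplane*.

LEMMA 3.2. *For $0<t\le\eta\le2$, the class $\{\min(\psi,\eta):\psi\in\mathcal G(D)\}$ has $t$-entropy at most $C\eta^{1/2}t^{-d/2}\log^3(4/t)$ in the uniform norm.*

PROOF. We begin with a selection principle. Consider a compact family of convex, positively homogeneous, $C$-Lipschitz functions of $(v,\tau)\in\mathbb R^d\times\mathbb R$, with maximum $G$. We claim that some subfamily of at most $C\eta^{1/2}t^{-d/2}\log(4/t)$ members has maximum at least $G-Ct$ whenever $\|v\|\le2$ and $|\tau|\le\eta$.

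By homogeneity, and by the Lipschitz bound when $\|v\|\le Ct$, it suffices to treat $C\log(4/t)$ boxes $F\times[-\eta,\eta]$, where $F$ is a facet of a centered cube of dyadic side length in $\mathbb R^d$. Work in the affine hull of one box and substitute $\tau=\sqrt\eta\,\tau'$. At each point $z$ of the new box choose a maximizing member and a subgradient $p$ of that member; then $p\in\partial G(z)$. The points $z+p$ lie in a $d$-dimensional box with bounded sides, one of length at most $C\sqrt\eta$. They therefore contain a $\sqrt t$-net of size at most $C\eta^{1/2}t^{-d/2}$. If $z'+p'$ is a net point within $\sqrt t$ of $z+p$, the member chosen at $z'$ falls short of $G$ at $z$ by at most

$$G(z)-G(z')-p'\cdot(z-z')\le(p-p')\cdot(z-z')\le\|z+p-z'-p'\|^2\le t.$$

This proves the claim.

After normalization we must treat the positive and negative parts of $h_A-h_\Gamma$ on $2B$, where $A,\Gamma\subset CB$ and $\Gamma$ lies in a hyperplane. Translate both sets and choose coordinates $x=(y,r)$, $u=(v,s)$ so that $r=0$ on $\Gamma$. Then $h_\Gamma$ depends only on $v$. Divide $A$ into the part where $|r|\le t$ and $C\log(4/t)$ parts of the form $r_0\le\pm r\le2r_0$. On the first part apply the claim to the functions $y\cdot v$. On each other part apply it to the convex functions

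$$G_x(v,\tau)=\frac{r_0}{|r|}\,y\cdot v+\Big(1-\frac{r_0}{|r|}\Big)(h_\Gamma(v)+\tau).$$

These satisfy

$$G_x(v,\tau)-h_\Gamma(v)-\tau\pm r_0s=\frac{r_0}{|r|}\big(x\cdot u-h_\Gamma(v)-\tau\big).$$

We obtain a set $A'\subset A$ of at most $C\eta^{1/2}t^{-d/2}\log^2(4/t)$ points such that, for $u\in2B$ and $|\tau|\le\eta$,

$$h_A(u)-h_\Gamma(u)\ge\tau\quad\Longrightarrow\quad h_{A'}(u)-h_\Gamma(u)\ge\tau-Ct.$$

Since $h_{A'}\le h_A$, the two differences, truncated to $[-\eta,\eta]$, agree within $Ct$. The claim also approximates $\Gamma$ by a finite set of no greater size. Round both finite sets, in the original coordinates, to a grid of mesh $t$. Counting the possible outcomes and replacing $t$ by $t/C$ completes the proof. □

Put $(\kappa,\alpha)=(1/2,(5-d)/4)$ for $d\le4$, and $(\kappa,\alpha)=(1-2/d,1/d)$ for $d\ge5$.

LEMMA 3.3. *For arbitrary directions and large $k$, with probability at least $1-k^{-4}$, every $\psi\in\mathcal G(D)$ satisfies*

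$$|\xi(\psi)|\le C\sigma(\log k)^4\big(1+k^\kappa(k^{-1/2}\|\psi\|_I)^\alpha\big).$$

PROOF. All values of $t,\eta$ below are dyadic, with $1/k\le t\le\eta\le1$. Up to an error of at most $2/k$, $\psi$ is the sum of the layers $\psi_\eta=(\min(\psi,2\eta)-\eta)_+$. For $t<\eta$, let $\pi_t$ approximate $\min(\psi,2\eta)$ in a fixed $t$-net from Lemma 3.2, and put $\psi_{\eta,t}=(\pi_t-\eta)_+$. Put $\psi_{\eta,\eta}=0$.

Each $\psi_{\eta,t}$ is within $t$ of $\psi_\eta$ and vanishes where $\psi\le\eta/2$. The number $\nu$ of indices with $\psi(z_i)>\eta/2$ satisfies $\nu\le k$ and $\nu\eta^2\le4\|\psi\|_I^2$.

A union bound shows that, with the stated probability, $\max_{i\le k}|X_i|\le\sigma\log k$ and every possible difference $g=\psi_{\eta,t}-\psi_{\eta,2t}$ satisfies

$$|\xi(g)|\le C\sigma(\log k)^2\eta^{1/4}t^{-d/4}\|g\|_I.$$

As $\|g\|_I\le3t\sqrt\nu$, for any dyadic $t_0\in[1/k,\eta]$ we get

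$$|\xi(\psi_\eta)|\le C\sigma(\log k)^2\Big(\nu t_0+\nu^{1/2}\eta^{1/4}\sum_{t_0\le t<\eta}t^{1-d/4}\Big).$$

We may assume $\nu\ge1$. Take $t_0\asymp1/k$ if $d\le4$, and $t_0\asymp\min(\eta,\eta^{1/d}\nu^{-2/d})$ otherwise. The bound becomes $C\sigma(\log k)^3(1+\nu^\kappa\eta^\alpha)$. Now use $\nu^\kappa\eta^\alpha\le k^{\kappa-\alpha/2}(\nu\eta^2)^{\alpha/2}$ and sum over $\eta$. □

**4. Local modifications of a convex body.** Throughout this section, $K\subset B$ and $0<\varepsilon\le1$. We first cover the directions by patches on which $h_K$ is nearly linear. It is essential that few of them are small.

LEMMA 4.1. *The boundary of $[-1,1]^n$ is covered by finitely many patches $D_j$, lying in the hyperplanes of its facets, with numbers $m_j\ge1$ such that:*

(i) *$D_j$ has inradius at least $c\varepsilon$, $V(D_j)\asymp m_j\varepsilon^d$, and no point belongs to more than $C$ of the sets $2D_j$.*

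(ii) *On $16D_j\subset CB$, $h_K$ is within $\varepsilon$ of a linear function $\ell_j$.*

(iii) *For $m\ge1$, at most $Cm^{2d}$ indices have $m_j\le m$.*

(iv) *If $K$ has no facet, then $\min_jm_j\to\infty$ as $\varepsilon\to0$.*

PROOF. Identify one of the hyperplanes with $\mathbb R^d$, let $f$ be the restriction of $h_K$ to it, and put

$$E(z)=\{v\in B^d:f(z+v)+f(z-v)-2f(z)\le\varepsilon\}.$$

This set is convex and symmetric, and it contains $(\varepsilon/2)B^d$. If $\ell$ supports $f$ at $z$, then $0\le f-\ell\le\varepsilon$ on $z+E(z)$. Thus for $z'\in z+\frac12E(z)$ and $v\in\frac12E(z)$, the second difference at $z'$ is at most $2\varepsilon$, and convexity gives $\frac14E(z)\subset E(z')$. Applying this twice,

$$z'\in z+\tfrac18E(z)\quad\Longrightarrow\quad\tfrac14E(z)\subset E(z')\subset4E(z).\tag{9}$$

Choose a maximal family of points $\zeta_j$ in the facet of the cube such that the sets $\zeta_j+2^{-9}E(\zeta_j)$ are disjoint. Put

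$$D_j=\zeta_j+\tfrac1{16}E(\zeta_j),\qquad m_j=V(E(\zeta_j))/V((\varepsilon/2)B^d).$$

For $z$ in the facet, $z+2^{-9}E(z)$ meets one of the disjoint sets. By (9), $E(z)\subset16E(\zeta_j)$ for that index, so $z\in D_j$. If a point $z$ lies in $2D_j$, then (9) shows that the $j$th disjoint set lies in $z+E(z)$ and has volume at least $cV(E(z))$. This proves (i) and (ii), and shows that there are at most $C\varepsilon^{-d}$ patches.

Suppose that $m_j\le m$. By a volume comparison, $E(\zeta_j)$ contains no vector of length $r=Cm\varepsilon$. We may assume that $r<1$, since otherwise (iii) follows from the total count. Consider the convex set

$$G_j=\{p:f(y)\ge f(\zeta_j)+p\cdot(y-\zeta_j)-\varepsilon\text{ for all }y\}\subset B^d.$$

To estimate its widths, subtract a supporting affine function, so that $f\ge f(\zeta_j)=0$ and $0\in G_j$. If $\|v\|=r$, then, after changing the sign of $v$ if necessary, $f(\zeta_j+v)>\varepsilon/2$. A subgradient $p$ at that point satisfies $p\cdot v>\varepsilon/2$ and $f(y)\ge p\cdot(y-\zeta_j)-p\cdot v$. As $f\ge0$, it follows that $\varepsilon p/(2p\cdot v)\in G_j$. Every width of $G_j$ is therefore at least $\varepsilon/(2r)$, and $G_j$ contains a ball of radius $c/m$.

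After decreasing $c$, we can choose this ball from a fixed list of $Cm^d$ balls. If $G_i$ and $G_j$ contain the same one, then $|f(\zeta_i)-f(\zeta_j)-p\cdot(\zeta_i-\zeta_j)|\le\varepsilon$ for all $p$ in it. Hence $\|\zeta_i-\zeta_j\|\le Cm\varepsilon$. The centers are $c\varepsilon$-separated, so each ball is used at most $Cm^d$ times. This proves (iii).

If (iv) failed, compactness would give a point $z$ at which $\partial f(z)$ contains a ball. Since $\partial f(z)$ is a projection of the face of $K$ with normal $z$, that face would be a facet. □

Put $\gamma=1/(4d)$, $\beta=\gamma/(4d+2)$ and $M(J)=\sum_{j\in J}m_j$. For nonempty $J$,

$$1\le M(J)\le C\varepsilon^{-d},\qquad\sum_{j\in J}m_j^{1-\gamma}\le CM(J)^{1-\beta}.\tag{10}$$

The first statement follows from (i). For the second, split the sum at $m_j=M(J)^{1/(4d+2)}$ and use (iii) on the smaller terms.

LEMMA 4.2. *Let $P$ be compact and convex with $\delta(K,P)\le\varepsilon$. For a compact set $A$, let $J(A)$ be the set of $j$ such that $h_A\ge h_P$ somewhere on $D_j$. For $0<\tau\le\varepsilon$, the set*

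$$U(A,\tau)=\{v\in S^{n-1}:h_A(v)\ge h_P(v)-\tau\}$$

*has measure at least $c\tau^dM(J(A))$.*

PROOF. For $j\in J(A)$, choose $x\in A$ and $z\in D_j$ such that $g(y)=x\cdot y-h_P(y)$ is nonnegative at $z$. By Lemma 4.1(ii), the second differences of $h_P$ at $z$ with increments $v\in D_j-\zeta_j$ are at most $C\varepsilon$. With $\lambda=\tau/(C\varepsilon)\le1$, convexity gives $g(z+\lambda v)+g(z-\lambda v)\ge-\tau$. Thus $g\ge-\tau$ on at least half of $z+\lambda(D_j-\zeta_j)\subset2D_j$. This part has volume at least $c\tau^dm_j$. Sum using the bounded overlap, and project radially to the sphere. □

LEMMA 4.3. *Assume* (R2). *Let $k$ be large, depending only on the sequence, and let $\varepsilon\ge k^{-2/(2d+3)}$. If $P$ is compact and convex and $\varepsilon/2<\delta(K,P)\le\varepsilon$, there are a compact convex set $L$ and a nonempty index set $J$ such that, with $\phi=h_L-h_P$:*

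(a) *$h_L$ lies between $h_K$ and $h_P$ at every point.*

(b) *$\phi=0$ on $D_j$ for $j\notin J$.*

(c) *$\sum_{i\le k}\phi(u_i)^2\ge ck\varepsilon^{d+2}\sum_{j\in J}m_j^{1-\gamma}$.*

(d) *On each $D_j$, $\phi/(C\varepsilon)$ is a difference of two members of $\mathcal F(D_j)$, and its positive and negative parts belong to $\mathcal G(D_j)$.*

PROOF. Put $p=(d+2)/\beta$. We first find $L,J$ and $\tau$ satisfying (a), (b) and

$$\tau\ge c\varepsilon M(J)^{-1/p},\qquad V\{u\in S^{n-1}:|\phi(u)|\ge\tau/3\}\ge c\tau^dM(J).\tag{11}$$

For a unit vector $e$, the map $Tv=(v+e)/\|v+e\|$ halves the angle from $e$. It is injective on $S^{n-1}\setminus\{-e\}$, with Jacobian at least $2^{-d}$.

Suppose first that $h_K(e)-h_P(e)\ge\varepsilon/4$ for some unit vector $e$. Choose $x\in K$ with $x\cdot e=h_K(e)$, and put

$$L=\operatorname{conv}(P\cup\{x\}),\qquad J=J(\{x\}),\qquad\tau=\varepsilon/8.$$

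Then (a) and (b) hold. For $v\in U(\{x\},\tau)$, subadditivity gives $\phi(v+e)\ge\varepsilon/4-\tau=\tau$, so $\phi(Tv)\ge\tau/2$. Lemma 4.2 yields (11).

Otherwise $h_K-h_P<\varepsilon/4$ on the sphere, and $h_P(e)-h_K(e)>\varepsilon/2$ for some unit vector $e$. Let $\bar K=\operatorname{conv}(K\cup P)$, and for $0\le t<\varepsilon/8$ put

$$A_t=\{x\in\bar K:x\cdot e\ge h_P(e)-t\},\qquad M_t=M(J(A_t)).$$

The function $M_t$ is bounded, nondecreasing and at least 1. Choose $t$ at which $(\varepsilon/8-t)^pM_t$ is at least half its supremum. Put $\tau=(\varepsilon/8-t)/4$ and $J=J(A_{t+2\tau})$. Comparison with the values at $t+2\tau$ and at 0 gives

$$M_t\le M(J)\le2^{p+1}M_t,\qquad\tau\ge c\varepsilon M_t^{-1/p}.$$

The hyperplane $x\cdot e=h_P(e)-t-2\tau$ lies more than $\varepsilon/4$ above $K$. It therefore divides $P$ into nonempty closed upper and lower parts $P^+$ and $P^-$. Let $\Gamma$ be its intersection with $\bar K$, and define

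$$L=\operatorname{conv}(P^-\cup\Gamma).$$

Since $L\subset\bar K$, we have $h_L\le\max(h_K,h_P)$. In a given direction, either $P$ has a support point in $P^-$, or the segment joining support points of $P$ and $K$ meets $\Gamma$. Hence $h_L\ge\min(h_K,h_P)$, which proves (a). If $\phi(z)>0$, then $h_\Gamma(z)>h_P(z)$. If $\phi(z)<0$, then $h_{P^+}(z)=h_P(z)$. Both $\Gamma$ and $P^+$ lie in $A_{t+2\tau}$, so (b) holds.

Let $v\in U(A_t,\tau)$. Then

$$h_{\bar K}(v+e)\ge h_P(v)+h_P(e)-t-\tau.$$

On the other hand, $h_K(v+e)\le h_K(v)+h_K(e)<h_P(v)+h_P(e)-\varepsilon/4$. The displayed lower bound must therefore hold for $h_P(v+e)$. Since $h_L(v+e)\le h_L(v)+h_P(e)-t-2\tau$, subtraction gives

$$\phi(v+e)\le\phi(v)-\tau.$$

Thus $|\phi|\ge\tau/3$ at $v$ or at $Tv$, and Lemma 4.2 again yields (11).

By (10) and $p\ge d^2$, we have $\tau\ge c\varepsilon^{1+1/d}\ge24s_k$ for large $k$. The function $\phi$ is 4-Lipschitz. Integrate (R2), for caps of radius $s_k$, over centers in the set in (11). This shows that $|\phi(u_i)|\ge\tau/6$ for at least $ck\tau^dM(J)$ indices. Consequently,

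$$\sum_{i\le k}\phi(u_i)^2\ge ck\tau^{d+2}M(J)\ge ck\varepsilon^{d+2}M(J)^{1-\beta},$$

and (c) follows from (10).

The first assertion of (d) follows from (a) and Lemma 4.1(ii). For the second, take $A=\Gamma=\{x\}$ in the first case and $A=\operatorname{conv}(P^+\cup\Gamma)$ in the second. Using $\min(h_{P^+},h_{P^-})\le h_\Gamma$ in the latter case, we find that

$$\phi_+=(h_\Gamma-h_P)_+,\qquad\phi_-=h_A-h_\Gamma,$$

and that $h_\Gamma=h_L$ wherever $\phi\ne0$. We may assume that $\phi(z)\ne0$ for some $z\in D_j$. The convex function $h_\Gamma-\ell_j$ is then at least $-C\varepsilon$ at $z$ and at most $C\varepsilon$ on $4D_j$. Reflection in $z$ bounds it below by $-3C\varepsilon$ on $2D_j$. Since $h_\Gamma\le h_A\le h_{\bar K}$, the same bounds hold for $h_A-\ell_j$. This proves (d). □

Assign each index $i$, once and for all, to a patch met by the ray through $u_i$. Let $I_j$ contain the indices $i\le k$ assigned to $D_j$, and let $\xi_j$ be the corresponding functional of Section 3.

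COROLLARY 4.4. *If the hypotheses of Lemma* 4.3 *hold with $P=\hat P_k$, then for some $j$ the function $\psi=\phi/(C\varepsilon)$ in* (d) *satisfies*

$$|\xi_j(\psi)|\ge c\varepsilon\big(\|\psi\|_{I_j}^2+k\varepsilon^dm_j^{1-\gamma}\big).$$

PROOF. By (4) and (a),

$$-\sum_{i\le k}X_i\phi(u_i)\ge\sum_{i\le k}(h_K-h_P)(u_i)\phi(u_i)\ge\sum_{i\le k}\phi(u_i)^2.$$

Apply (c) to half of the last sum. By (b), both sides are then sums over $j\in J$, so the inequality holds for at least one term. □

**5. Rates of convergence of the Prince–Willsky algorithm.** The first theorem has the same hypothesis on the directions as Theorem 6.2 of [9].

THEOREM 5.1. *Let $K$ be a convex body in $\mathbb R^n$ and let $(u_i)$ satisfy* (1). *Almost surely, for all sufficiently large $k$,*

$$\delta(K,\hat P_k)\le k^{-\vartheta_n}(\log k)^3.$$

PROOF. We prove a bound $O(k^{-\vartheta_n}(\log k)^{8/3})$, so we may rescale and assume $K\subset B$. By Lemma 3.2 and Theorem 6.1 of [9], condition (1) implies that $\delta_k\to0$ almost surely.

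Apply Lemma 3.3 to every patch for every dyadic $\varepsilon\in[k^{-2/(2d+3)},1]$. There are at most $Ck$ patches in all. By the Borel–Cantelli lemma, almost surely all these estimates hold for large $k$. If $\varepsilon/2<\delta_k\le\varepsilon$, Corollary 4.4 then gives, for some $y\ge0$,

$$k\varepsilon(y^2+\varepsilon^d)\le C\sigma(\log k)^4(1+k^\kappa y^\alpha).$$

Since $y^2+\varepsilon^d\ge y^\alpha\varepsilon^{d(1-\alpha/2)}$, at least one of

$$k\varepsilon^{d+1}\le C\sigma(\log k)^4,\qquad k^{1-\kappa}\varepsilon^{1+d-d\alpha/2}\le C\sigma(\log k)^4$$

holds. Now $1+d-d\alpha/2\ge3/2$ and

$$\frac{1-\kappa}{1+d-d\alpha/2}=\vartheta_n\le\frac1{d+2}.$$

Either alternative gives the required bound. Errors below the range of $\varepsilon$ considered satisfy it as well. □

THEOREM 5.2. *Let $(u_i)$ be regular. There are a constant $C=C(n,\Lambda)$ and a $k_0$ such that every convex body $K\subset RB$ satisfies*

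$$E\delta(K,\hat P_k)\le C\varepsilon_k\quad(k\ge k_0),\qquad\limsup_{k\to\infty}\frac{\delta(K,\hat P_k)}{\varepsilon_k^*}\le C\quad\text{almost surely}.$$

*If $K$ has no facet, then $E\delta(K,\hat P_k)=o(\varepsilon_k)$ and, almost surely, $\delta(K,\hat P_k)=o(\varepsilon_k^*)$.*

PROOF. Take $R=1$. For large $k$ we have $k\varepsilon_k^{d+2}\ge\sigma^2$ and $k(\varepsilon_k^*)^{d+2}\ge\sigma^2\log\log k$. Put $\bar\delta_k=\max_{k\le l\le2k}\delta_l$, and let $k^{-2/(2d+3)}\le\varepsilon\le1$.

If $\varepsilon/2<\bar\delta_k\le\varepsilon$, Corollary 4.4 shows that $Z(D_j)\ge ck\varepsilon^{d+1}m_j^{1-\gamma}$ for some $j$ and some sample size $l\le2k$. At sample size $2k$, Lemma 3.1 and (7) give

$$|I_j|\le Ck\varepsilon^dm_j,\qquad EZ(D_j)\le Ck\varepsilon^{d+1}(\varepsilon_k/\varepsilon)^qm_j^{1-2\gamma}.$$

Suppose that $(\varepsilon_k/\varepsilon)^q\le c\min_jm_j^\gamma$, with $c$ sufficiently small. Lévy's inequality, (6) and $1-2\gamma\ge1/2$ then yield

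$$\Pr(\varepsilon/2<\bar\delta_k\le\varepsilon)\le2\sum_j\exp(-cTm_j^{1/2}),\qquad T=k\varepsilon^{d+2}/\sigma^2.\tag{12}$$

This applies whenever $\varepsilon\ge C\varepsilon_k$. In that case $T\ge1$, and Lemma 4.1(iii) bounds the sum by $C\exp(-cT)$. For $\varepsilon>1$, apply the estimate at level 1 to $K/\varepsilon$ and noise level $\sigma/\varepsilon$. Summing over $\varepsilon=2t,4t,\dots$, we obtain

$$\Pr(\bar\delta_k>t)\le C\exp\big(-ckt^2\min(1,t)^d/\sigma^2\big),\qquad t\ge C\varepsilon_k.\tag{13}$$

Integration proves the bound in expectation. Taking $t=C\varepsilon_k^*$ and applying the Borel–Cantelli lemma along $k=2^j$ proves the almost sure bound.

Suppose that $K$ has no facet, and fix $0<\lambda<1$. By Lemma 4.1(iii) and (iv), there is an $\varepsilon_0>0$ such that, for large $k$ and $\lambda\varepsilon_k\le\varepsilon\le\varepsilon_0$, (12) applies and its right-hand side is at most $\exp(-2T/\lambda^{d+2})$. Here we use $T\ge\lambda^{d+2}$. Errors exceeding $\varepsilon_0/2$ make an exponentially small contribution, by (13). The same integration and Borel–Cantelli arguments now bound both upper limits by $C\lambda$. Let $\lambda\to0$. □

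**6. Lower bounds for bodies with a facet.** Fix a unit vector $e$ and a small $\rho>0$, and identify $e^\perp$ with $\mathbb R^d$. When $u_i\cdot e>0$, write $u_i=a_i(e+\rho x_i)$. Put

$$N=k\rho^d,\qquad\hat H(x)=h_{\hat P_k}(e+\rho x)/\rho,\qquad\xi(\phi)=\sum a_iX_i\phi(x_i).$$

Patches will now be described in the $x$ coordinates.

Suppose that $\phi$ has compact support and $\hat H+\phi$ is convex. The corresponding homogeneous modification of $h_{\hat P_k}$ is continuous, and locally convex away from the origin. It is therefore a support function, and (4) gives

$$\sum a_ir_i\phi(x_i)\le0.\tag{14}$$

Note also that $|r_i-X_i|\le\delta_k$. In this section $\varepsilon_k$ is taken with $R=1$.

LEMMA 6.1. *Let $d\ge4$, let $(u_i)$ be regular and let $\rho=\varepsilon_k$. Fix $r>0$, and let $S$ be the supremum of $\xi(\omega)$ over smooth $\omega$ supported in $rB^d$ whose Hessian has norm at most* 1. *Then $\Pr(S\ge c\sigma W(N))\to1$, where $c$ may also depend on $r$.*

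PROOF. Since $N^{1/2}=o(W(N))$, by (6) it suffices to bound $ES$ below. If $d\ge5$, (R2) provides $cN$ points $x_i\in(r/2)B^d$ that are $N^{-1/d}$-separated. Place disjoint smooth bumps of height $cN^{-2/d}$ at these points, and choose each sign to make its contribution to $\xi$ nonnegative. Then $ES\ge c\sigma N^{1-2/d}$.

Let $d=4$. Choose a smooth $\chi\ge0$ supported in $(r/4)B^4$ and equal to 1 near the origin. For $x\in(r/2)B^4$ put

$$\Phi(x)=\xi(G(\cdot-x)),\qquad G(y)=\sum_{0\le j\le(\log_2k)/20}4^j\chi(2^jy).$$

All the scales $2^{-j}\rho$ are much larger than $s_k$. Hence, by (R2), the Gaussian variable $\Phi(x)$ has variance at least $c\sigma^2\sum_j16^jN2^{-4j}\ge c\sigma^2N\log k$.

By the Hahn–Banach and Riesz theorems, there is a matrix-valued measure $\mu$ of total variation at most $CS$ such that $\xi(\omega)=\int\nabla^2\omega:d\mu$ for smooth $\omega$ supported in $rB^4$. Each entry of $\nabla^2G$ has gradient bounded by $C\|y\|^{-5}$. Its Fourier transform at $\zeta$ is bounded by $C\sum_j\|2^{-j}\zeta\|^2|\hat\chi(2^{-j}\zeta)|\le C$. Convolution with a kernel satisfying these two bounds is of weak type $(1,1)$, with constant depending only on the bounds ([16], Chapter II, Section 2). Mollifying $\mu$, we deduce that

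$$t\,V\{x\in(r/2)B^4:|\Phi(x)|>t\}\le CS.$$

Take $t=\sigma(N\log k)^{1/2}$, and then take expectations. □

THEOREM 6.2. *Let $(u_i)$ be regular and let $K$ be a convex body with a facet. There is a $c=c(K,n,\Lambda)>0$ such that*

$$\liminf_{k\to\infty}\frac{E\delta(K,\hat P_k)}{\varepsilon_k}\ge c,\qquad\limsup_{k\to\infty}\frac{\delta(K,\hat P_k)}{\varepsilon_k^*}\ge c\quad\text{almost surely}.$$

PROOF. Constants may depend on $K$, but not on $\sigma$ or on the small number $\lambda$ chosen below. Let $F$ be a facet with outer normal $e$, and place the origin in its relative interior. As $\rho\to0$, the functions $h_K(e+\rho x)/\rho$ converge locally uniformly to the directional derivative $H(x)=h_F(x)$, and $H(x)\asymp\|x\|$. Thus, for small $\rho$, the event $\delta_k\le\lambda\rho$ implies that $|\hat H-H|\le2\lambda$ on any prescribed ball. Fix a ball large enough to contain all the doubled patches used below.

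Put $\Omega=\{H\le3\}$ and $f_0=1+H/2$, and define

$$\phi_0=1_\Omega\,(f_0-\hat H)_+,\qquad\psi_0=(f_0-H)_+.$$

On the event in question, $\hat H>f_0$ near $\partial\Omega$, so $\hat H+\phi_0$ is convex. Let $Y$ be the supremum of $|\xi(\phi_0-\psi_0)|$ when $\hat H$ is replaced by any convex function within $2\lambda$ of $H$ on the fixed ball. Observe that $|\phi_0-\psi_0|\le2\lambda$ and that, on $\Omega$,

$$\phi_0-\psi_0=[\max(f_0,\hat H)-\max(f_0,H)]-[\hat H-H].\tag{15}$$

*The case $d\le3$.* Let $b$ be either a large constant or $(\log\log k)^{1/2}$. Define $\rho$ by $k\rho^{d+2}=\sigma^2b^2$, so that $\rho N=\sigma b\sqrt N$. If $\delta_k\le\lambda\rho$, then (14) gives $\xi(\psi_0)\le Y+C\lambda\rho N$. By (15), Lemma 3.1 and (6), we have $Y\le C\sigma\sqrt N(1+\lambda b)$ outside an event of probability $\exp(-2b^2)$. The Gaussian variable $\xi(\psi_0)$ has standard deviation $v_k\asymp\sigma\sqrt N$. For a small fixed $\lambda$ and large $b$, therefore,

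$$\Pr\big(\delta_k\le\lambda\rho,\ \xi(\psi_0)\ge bv_k/4\big)\le\exp(-2b^2).\tag{16}$$

The second event alone has probability at least $\exp(-b^2)$. Taking $b$ constant proves the bound in expectation.

Now take $b^2=\log\log k$, so that $\rho=\varepsilon_k^*$, and restrict to $k_j=2^{j^2}$. Then $b^2\sim2\log j$, and the probabilities in (16) are summable. By (R1), the terms of $\xi(\psi_0)$ with $i\le k_{j-1}$ have total variance at most $C\sigma^2k_{j-1}(\varepsilon^*_{k_{j-1}})^d=o(v_{k_j}^2)$. Their sum is thus almost surely $o(bv_{k_j})$. The remaining sums are independent, and exceed $bv_{k_j}/2$ with probabilities $j^{-1/4+o(1)}$. The two Borel–Cantelli lemmas show that $\delta_k>\lambda\varepsilon_k^*$ infinitely often.

*The case $d\ge4$.* Take $\rho=\varepsilon_k$, so that $\rho N=\sigma W(N)$. We claim that, for large $k$,

$$EY\le C\lambda^{1/d}\sigma W(N).\tag{17}$$

Suppose that $H$ and $\max(f_0,H)$ are within $\eta_D$ of affine functions on $2D$. By (15), any set of indices assigned to $D$ contributes at most $C(\eta_D+\lambda)Z(D)$ to $Y$. For fixed $D$ and large $k$, Lemma 3.1 gives $EZ(D)\le C\sigma V(D)^{1-2/d}W(N)$. It therefore suffices to find a finite covering of $\Omega$ with

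$$\sum_D(\eta_D+\lambda)V(D)^{1-2/d}\le C\lambda^{1/d}.\tag{18}$$

Put $b=\sqrt\lambda$. For $\theta\in S^{d-1}$ choose $p_\theta\in\partial H(\theta)$, and let $\eta_\theta$ be the maximum of $H(x)-p_\theta\cdot x$ on $\theta+C'bB^d$, where $C'$ is a large constant. This function is nonnegative and convex, so $\eta_\theta$ is at most $C$ times its mean on the doubled ball. The mean of $\|x\|$ on that ball is $1+O(b^2)$. Averaging over rotations and using homogeneity, we see that the spherical average of $\eta_\theta$ is $O(b^2)$. By rotating a $b$-net, we can thus find one, $\Theta$, with

$$|\Theta|\le Cb^{1-d},\qquad\sum_{\theta\in\Theta}\eta_\theta\le Cb^{3-d}.$$

Cover $[b,3]$ by intervals $T$, with midpoints $t_T$, such that $|T|\le t_T/2$, $\sum|T|^{1/2}\le C$, and the doubled interval avoids 2 unless $|T|\le b^2$. Lengths decreasing geometrically toward 0 and 2 achieve this. Since $p_\theta\cdot x\asymp\|x\|$ when $x/\|x\|$ is within $b$ of $\theta$, the set $\Omega$ is covered by $CbB^d$ and the cylinders

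$$D=\{t\theta/H(\theta)+v:t\in T,\ p_\theta\cdot v=0,\ \|v\|\le Cbt_T\},\qquad\theta\in\Theta.$$

On $2D$ we have $0\le H-t\le C\eta_\theta$, provided $C'$ is large enough. The function $\max(1+t/2,t)$ is affine on either side of 2, so we may take $\eta_D=C(\eta_\theta+b^2)$. Also $V(D)\le C|T|b^{d-1}$. The cylinders therefore contribute at most $Cb^{3-d}b^{(d-1)(1-2/d)}=Cb^{2/d}$ to (18), and the central ball contributes at most $Cb^{d-1}$. This proves (17).

Choose $r_0$ so small that $H\le1$ on $r_0B^d$ and $H>4r_0^2$ on its boundary. Put $g(x)=1+r_0^2+\|x\|^2$ and $\psi_1=1_{r_0B^d}(g-f_0)_+$, and choose $r<r_0$ with $g>f_0$ on $rB^d$. If $\delta_k\le\lambda\rho$, the function $\hat H+\phi_0+\psi_1$ is convex and equals $g$ near $rB^d$. It stays convex after any $\omega$ from Lemma 6.1 is added. By (14),

$$S\le|\xi(\psi_0+\psi_1)|+Y+C\lambda\sigma W(N).$$

By (6), (17) and $N^{1/2}=o(W(N))$, the right-hand side is at most $C\lambda^{1/d}\sigma W(N)$ with probability tending to 1. For small $\lambda$, Lemma 6.1 now gives $\Pr(\delta_k\le\lambda\varepsilon_k)\to0$. Both assertions follow. □

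Applying Theorem 6.2 to a fixed cube and rescaling, we obtain the following result.

COROLLARY 6.3. *For a regular sequence and all large $k$,*

$$c\varepsilon_k\le\sup_{K\subset RB}E\delta(K,\hat P_k)\le C\varepsilon_k,$$

*where $\varepsilon_k$ is given by* (3) *and $c,C$ depend only on $n$ and $\Lambda$.*

**7. Lower bounds for clustered directions.** We now show that $\vartheta_n$ cannot be increased. Half of the measurements will be placed in a thin ring of directions, where fitting the noise forces a large error nearby. We keep the coordinates of Section 6.

Let $d\ge2$ and $w=\rho^{d/2}$. Define integers $m,\nu$ by

$$(m,\nu)=(2,\lceil\rho^{-d-2}\rceil)\quad(d\le4),\qquad(m,\nu)=(2\lceil\rho^{-(d+2)/4}\rceil,1)\quad(d\ge5).$$

Put $b=\sqrt w/m$, and let $\Theta$ be a maximal $b$-separated subset of $S^{d-1}$. The *cluster of size $\rho$* consists of the directions with coordinates in

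$$\Sigma=\{(1+jw/m)\theta:1\le j\le m,\ \theta\in\Theta\},$$

each repeated $\nu$ times.

Let the odd terms of $(u_i)$ form a fixed farthest-point sequence, which ensures (1). Let the even terms begin with any fixed finite list, followed by the cluster, and let $k$ be the index at which the cluster ends. As $\rho\to0$, we have $k\asymp b^{1-d}m\nu$, and substitution gives

$$\rho\asymp k^{-\vartheta_n},\qquad b^2\nu^{-1/2}\asymp\rho w^2=\rho^{d+1},\qquad\rho w\le C\nu^{-1/2}.\tag{19}$$

LEMMA 7.1. *In this setting, suppose that the body $K$, which may depend on $\rho$, satisfies $h_K(e+v)=(\|v\|-2\rho)_+$ for $v\in e^\perp$, $\|v\|\le10\rho$. There is a $\lambda=\lambda(n,\sigma)>0$ such that $\Pr(\delta_k\le\lambda\rho)\to0$ as $\rho\to0$.*

PROOF. Assume that $\delta_k\le\lambda\rho$. Then $\hat H$ is within $2\lambda$ of $(\|x\|-2)_+$ on $10B^d$. On $\frac32B^d$, its values and subgradients are therefore bounded by $C\lambda$.

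For $x\in\Sigma$, let $a_x=(1+\rho^2\|x\|^2)^{-1/2}$, and let $R_x$ be the sum of the $\nu$ cluster residuals at $x$. For $1\le\|x\|\le1+w$, put

$$Q(x)=c_0+\frac{\|x\|-1}3+\frac{(\|x\|-1)^2}{12w}.$$

Choose $c_0$ so that $\sum a_x^2Q(x)=0$ along each ray of $\Sigma$. Then $|Q|\le w$. The radial derivative of $Q$ lies in $[1/3,1/2]$ and equals $1/2$ at radius $1+w$. For distinct points $x=r\theta$ and $x'=r'\theta'$ of $\Sigma$,

$$Q(x')-Q(x)-\nabla Q(x)\cdot(x'-x)\ge\frac{(r'-r)^2}{12w}+\frac{\|\theta'-\theta\|^2}6\ge\frac{b^2}{12}.\tag{20}$$

Choose $p_x\in\partial\hat H(x)$ and define

$$f_0(y)=\max_{x\in\Sigma}\Big\{\hat H(x)+Q(x)+(p_x+\nabla Q(x))\cdot(y-x)+\frac{b^2}{24}\operatorname{sign}R_x\Big\}.$$

By (20), the maximum at $y\in\Sigma$ is attained for $x=y$. For $2\le\|y\|\le4$, we have $f_0(y)=(\|y\|-1)/2+O(\lambda)+o(1)$. Hence $f_0>\hat H$ at radius 2 and $f_0<\hat H$ at radius 4.

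Let $f$ equal $f_0$ on $2B^d$, $\max(f_0,\hat H)$ between these radii, and $\hat H$ elsewhere. Then $f$ is convex, and it is bounded by $C$ on $8B^d$. With $\phi=f-\hat H$, inequality (14) gives

$$\frac{b^2}{24}\sum_{x\in\Sigma}a_x|R_x|\le\Big|\sum_{x\in\Sigma}a_xR_xQ(x)\Big|+\Big|{\sum}'a_ir_i\phi(x_i)\Big|,\tag{21}$$

where the prime restricts the sum to indices outside the cluster.

Those indices satisfy (R1). By Lemma 3.1, the last term is at most $C\lambda\rho N$ plus a random variable of mean at most $C\sigma W(N)$. This mean is $o(\rho N)$ by (7), because $\rho/\varepsilon_k\to\infty$ when $d\ge2$.

Next, $R_x=G_x-\nu\rho a_x\hat H(x)$, where the $G_x$ are independent $N(0,\nu\sigma^2)$ variables. The sum $\sum a_xG_xQ(x)$ has standard deviation at most $\sigma w\sqrt k=o(\rho N)$. Along each ray of $\Sigma$, $\hat H$ varies by at most $C\lambda w$. The choice of $c_0$ therefore gives

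$$\nu\rho\Big|\sum_{x\in\Sigma}a_x^2\hat H(x)Q(x)\Big|\le C\lambda k\rho w^2=C\lambda\rho N.$$

Outside an event of probability tending to 0, the right-hand side of (21) is thus at most $C\lambda\rho N$.

Finally, divide the points on each ray into pairs $x,x'$. By (19),

$$|R_x|+|R_{x'}|\ge|G_x-G_{x'}|-C\lambda\nu\rho w\ge|G_x-G_{x'}|-C\lambda\sqrt\nu.$$

The number of pairs has order $k/\nu$ and tends to infinity. By the law of large numbers, outside another event of vanishing probability, the left-hand side of (21) is at least $(c\sigma-C\lambda)b^2k\nu^{-1/2}$. Since $b^2k\nu^{-1/2}\asymp\rho N$, this is a contradiction for small $\lambda$. □

THEOREM 7.2. *For each $n\ge2$ and $\sigma>0$, there are a convex body $K$ and a sequence satisfying* (1) *such that, almost surely,*

$$\delta(K,\hat P_k)\ge k^{-\vartheta_n}/\log k$$

*for infinitely many $k$.*

PROOF. For $n=2$, apply Theorem 6.2 to a polygon and a farthest-point sequence. For $n\ge3$, let the even terms of the sequence run through clusters of sizes $\rho_1,\rho_2,\dots$, ending at indices $k_1,k_2,\dots$. Put

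$$K_j=\operatorname{conv}\big(\{0\}\cup((B\cap e^\perp)-2\rho_je)\big),\qquad K^{(j)}=\sum_{i\le j}c_iK_i,\qquad K=\sum_{i\ge1}c_iK_i.$$

We choose the positive numbers $c_1,\rho_1,c_2,\rho_2,\dots$ in this order, with $\rho_j\le\rho_{j-1}/5$ and $c_j\le2^{-j}$.

Since $h_{K_i}(e+v)=(\|v\|-2\rho_i)_+$ for $v\in e^\perp$, the body $K^{(j)}/c_j$ satisfies the hypothesis of Lemma 7.1 with $\rho=\rho_j$. Apply that lemma with noise level $\sigma/c_j$. By (19), we can take $\rho_j$ so small that, for data generated by $K^{(j)}$,

$$\delta(K^{(j)},\hat P_{k_j})\ge2k_j^{-\vartheta_n}/\log k_j$$

with probability at least $1-2^{-j}$.

Require the later coefficients to be so small that $\delta(K,K^{(j)})\le k_j^{-\vartheta_n}/\log k_j$, and that the laws of the first $k_j$ measurements under $K$ and $K^{(j)}$ differ by at most $2^{-j}$ in total variation. Under $K$, the required inequality then holds at $k_j$ with probability at least $1-2^{1-j}$. The Borel–Cantelli lemma completes the proof. □
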